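\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ecc}{\mathcal E}
\newcommand{\G}{\mathcal G}
\begin{document}

\title{The Quantum Mirage to All Orders in Multiple Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum mirage in a large elliptic corral is computed to all orders in the adatom scattering strength, with a proved error bound. Apart from its $\lambda_F/4$ oscillations, the mirage is independent of the size of the ellipse. In contrast to the first-order theory, it depends on the eccentricity, and it obeys a sharp upper bound that vanishes for very elongated ellipses. Above a critical eccentricity, the finite-size corrections decay with an anomalous exponent, which is determined exactly. The solution extends to a weak perpendicular magnetic field.
\end{abstract}

\maketitle

Manoharan, Lutz, and Eigler~\cite{MLE} found that a Co atom at one focus of an elliptic corral on Cu(111) produces a Kondo signal in the tunneling spectrum at the other, vacant, focus. Agam and Schiller~\cite{AS} described this mirage by the scattering of surface electrons from the wall atoms. Keeping the paths that scatter from a single wall atom, they obtained the change in the density of states at the vacant focus $\vec R$,
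\begin{equation}
\delta\rho(\vec R,\epsilon_F)\simeq\rho_s\frac{16t^3}{(k_Fd)^2}\cos(4k_Fa).
\label{first}
\end{equation}
Here $a$ is the semimajor axis, $d$ the adatom spacing, $\rho_s$ the surface density of states, and $t$ the fraction of the adatom hybridization width that is due to surface states. The eccentricity $\ecc$ does not appear.

Equation~(\ref{first}) is the first term of an expansion in $t$, whose realistic value is about $1/2$~\cite{AS,Heller}. The remaining terms were dropped in Ref.~\cite{AS} on the ground that they add incoherently. Two classes of paths, however, are coherent: those that scatter repeatedly among nearby wall atoms, and those that pass through the foci several times. Fiete and Heller~\cite{FH} noted that the first class must be included to infinite order. The full scattering equations have been solved numerically for particular corrals~\cite{AS,Fiete}, and the mirage has been analyzed in terms of the eigenstates of a continuous wall~\cite{modes}. To our knowledge, no controlled formula has replaced Eq.~(\ref{first}).

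Several ingredients of such a formula are known. They include the reflection amplitude of a straight row of scatterers~\cite{Twersky,Vaishnav}, the relation between wall reflectivity and resonance widths~\cite{Barr,Galkowski}, and the collapse of focal rays onto the major axis~\cite{Frantz}. Semiclassical sums over focal paths have also been used for an ideal ellipsoidal mirror~\cite{Alber}.

In this Letter we solve the discrete scattering problem of Ref.~\cite{AS} for large corrals, at any $0<t<1$ and any spacing for which the focal rays are not Bragg diffracted. The result is Eq.~(\ref{central}). It shows that the size independence of Eq.~(\ref{first}) holds to all orders, while the shape independence fails at the first correction. We also find the exact rate at which the large-size limit is approached, and the dependence on a weak magnetic field.

We use the model of Ref.~\cite{AS}, in which the adatoms are independent point scatterers coupled only through the surface band. The free Green function is $-i\pi\rho_sH_0(k|\vec r-\vec r\,'|)$, where $H_0\equiv H_0^{(1)}$. Each wall atom has the $T$ matrix $\tau/(i\pi\rho_s)$, with $\tau=t/[1-i(\epsilon-\epsilon_F)/T_K]$ for a Lorentzian Kondo resonance. The only property of $\tau$ that we need is that some flux is lost to the bulk:
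\begin{equation}
\mu\equiv{\rm Re}\,\tau^{-1}-1>0 .
\end{equation}
For the Kondo resonance, $\mu=1/t-1$. The $N$ wall atoms sit at $\vec R_j=\vec R(s_j)$, where $s_j=jd$ is the arclength along an ellipse with foci $\pm\vec R$ and $0<\ecc<1$. We take $N\propto ka\to\infty$ at fixed $\tau$, $\ecc$, and $kd$, and assume
\begin{equation}
kd\,(1+\ecc)<2\pi .
\label{bragg}
\end{equation}
At the experimental value $k_Fd\simeq2.1$, this holds for every eccentricity.

Write the Green function of the empty corral as $-i\pi\rho_s\G$. The sum of all scattering sequences is
\begin{equation}
\G(\vec r,\vec r\,')=H_0(k|\vec r-\vec r\,'|)-v(\vec r)^TM^{-1}v(\vec r\,'),
\label{exact}
\end{equation}
where $v_j(\vec r)=H_0(k|\vec r-\vec R_j|)$, $M_{ii}=1/\tau$, and $M_{ij}=H_0(k|\vec R_i-\vec R_j|)$ for $i\ne j$. An extra atom at $-\vec R$, with fully dressed $T$ matrix $\tau_0/(i\pi\rho_s)$, produces the mirage
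\begin{equation}
\delta\rho(\vec R)=-\rho_s\,{\rm Re}\,[\tau_0\,\G(\vec R,-\vec R)\,\G(-\vec R,\vec R)] .
\label{drho}
\end{equation}

We avoid the expansion in $t$ by means of a bound on $M^{-1}$. The Hermitian part of $M$ is $\mu\delta_{ij}+J_0(k|\vec R_i-\vec R_j|)$. The second term is positive semidefinite, since it is the average of $e^{ik\hat n\cdot\vec R_i}e^{-ik\hat n\cdot\vec R_j}$ over unit vectors $\hat n$. Hence ${\rm Re}(q^\dagger Mq)\ge\mu\|q\|^2$ for every $q$, and in the Euclidean norm
\begin{equation}
\|M^{-1}\|\le1/\mu
\label{stable}
\end{equation}
for any number and arrangement of atoms. An approximate solution with a small residual is therefore close to the exact one. In particular, grazing and nonclassical paths need no separate estimate.

To construct the approximate solution, label a ray leaving either focus by its angle $\theta$, measured counterclockwise from the direction of the other focus. After $n$ reflections it again leaves a focus, at the angle $\theta_n$ given by~\cite{Frantz}
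\begin{equation}
\tan\frac{\theta_n}{2}=\Lambda^n\tan\frac\theta2,\qquad
\Lambda=\frac{1+\ecc}{1-\ecc}.
\label{map}
\end{equation}
We use this notation for all real $n$. Thus $\varphi=\theta_{1/2}$ is the eccentric anomaly of the first reflection point. That point lies at distance $\xi=a(1-\ecc^2)/(1-\ecc\cos\theta)$ from the initial focus. From the other focus it is seen at distance $\bar\xi=2a-\xi$ and angle $\theta_1-\pi$. The angle of incidence $\alpha=(\theta_1-\theta)/2$ obeys $|\sin\alpha|\le\ecc$, and along the wall
\begin{equation}
\frac{d\xi}{ds}=-\sin\alpha,\qquad
\frac{d\theta}{ds}=\frac{\cos\alpha}{\xi},\qquad
\frac{d\theta_1}{ds}=\frac{\cos\alpha}{\bar\xi},\qquad
\frac{d\varphi}{ds}=\frac1{\sqrt{\xi\bar\xi}}=\frac{\cos\alpha}{a\sqrt{1-\ecc^2}} .
\label{geom}
\end{equation}

Locally the wall is a straight row of atoms. Its response to a plane wave is governed by the lattice sum~\cite{Twersky}
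\begin{align}
Z(\theta)&\equiv\frac1\tau+\sum_{l\ne0}H_0(|l|kd)\,e^{-ilkd\sin\alpha}
=\frac1\tau-1+\frac{2}{kd\cos\alpha}+iX,
\label{Z}\\
X&=-\frac2\pi\Big(\gamma_E+\ln\frac{kd}{4\pi}\Big)
-\sum_{m\ne0}\bigg[\frac{2}{\sqrt{(2\pi m+kd\sin\alpha)^2-(kd)^2}}-\frac1{\pi|m|}\bigg],
\nonumber
\end{align}
where $\gamma_E$ is Euler's constant. By Eq.~(\ref{bragg}), $X$ is real and smooth. The reflection amplitude of the row is
\begin{equation}
r(\theta)=-\frac{2}{kd\,Z(\theta)\cos\alpha},
\label{r}
\end{equation}
and $0<|r|<1$ because $\mu>0$. Since $Z$ is even in $\alpha$, its value at a wall point is the same for both foci, so that $r(\theta_1-\pi)=r(\theta)$. We also define
\begin{equation}
r_0=r(0)=r(\pi),\qquad
\nu=\frac{\ln(1/|r_0|)}{\ln\Lambda},\qquad z=-ie^{2ika}.
\label{nu}
\end{equation}

In the derivations we set $k=1$. The symbol $\eta$ stands for an arbitrarily small positive number, and $C,c$ for positive constants that may depend on $\eta$ but not on $a$ or $n$. Let $h(x)=\sqrt{2/\pi x}\,e^{ix-i\pi/4}$. For $x\ge d/2$ one has $H_0(x)=h(x)[1+O(1/x)]$, and the $j$th derivative of $e^{-ix}H_0(x)$ is $O(x^{-1/2-j})$.

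For the wave that has left $-\vec R$ and been reflected $n$ times we take
\begin{equation}
\psi_n=f_n(\theta)\,h(\xi),\qquad
f_n(\theta)=z^nw_n(\theta)\prod_{l=1}^nr(\theta_{-l}),\qquad
w_n=\Big(\frac{d\theta_{-n}}{d\theta}\Big)^{1/2}.
\label{psi}
\end{equation}
Here $(\xi,\theta)$ refer to $-\vec R$ for even $n$ and to $\vec R$ for odd $n$. By Eq.~(\ref{geom}), $f_{n+1}(\theta_1)=z\,r(\theta)f_n(\theta)\sqrt{\bar\xi/\xi}$. These amplitudes satisfy
\begin{equation}
|\partial_\theta^jf_n|\le C_j\Lambda^{jn}|r_0|^nw_n,\qquad
|\partial_\theta\ln w_n|\le C\Lambda^n,\qquad
\int_0^{2\pi}w_n^2\,d\theta=2\pi .
\label{bounds}
\end{equation}
To see this, note that $w_n^{-2}=\Lambda^n\cos^2(\theta/2)+\Lambda^{-n}\sin^2(\theta/2)$, whose $j$th derivative is at most $\Lambda^{jn}w_n^{-2}$ in modulus. For $j\ge1$, the $j$th derivatives of $\ln w_l$, $\theta_{-l}$, and $\ln r(\theta_{-l})$ are therefore $O(\Lambda^{jl})$, and their sum over $l\le n$ is $O(\Lambda^{jn})$. Moreover, $\ln|r/r_0|\le C|\sin\theta|$, and $\sum_l|\sin\theta_l|=\sum_l{\rm sech}(l\ln\Lambda+\ln|\tan\frac\theta2|)$ is bounded. The product in Eq.~(\ref{psi}) is thus at most $C|r_0|^n$.

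Regard $\psi_n$ and $q_n=\psi_n/Z$ as vectors of values at the wall atoms, and let $\Lambda^n\le a^{1/2-\eta}$. Then $w_n$ changes by a bounded factor between neighboring atoms, so that $\sum_jw_n^2\le Ca$ and $\|\psi_n\|\le C|r_0|^n$. Our basic estimate is
\begin{equation}
\|Mq_n-\psi_n+\psi_{n+1}\|\le C\,a^{-1+3\eta}\,|r_0|^n\Lambda^{2n}.
\label{key}
\end{equation}

To prove it, we separate a local part from a reflected part, as is done for continuous walls~\cite{Galkowski}. Write
\[
(Mq_n)_i=q_n(s_i)/\tau+\sum_{j\ne i}U(s_j)e^{i\Phi(s_j)},\qquad
\Phi(s)=\xi(s)+|\vec R(s)-\vec R_i|,
\]
where $U$ collects the nonoscillating factors. On the wall cut open at $s_i$, $\Phi/a$ is a smooth function of $s/a$ and $s_i/a$, up to and including the two ends. One has $|\Phi'|\le1+\ecc$ everywhere, and $|\Phi'|\ge1-\ecc$ at the ends. The condition $\Phi'=0$ is the law of reflection. Its only solution $s_*$ is the far end of the chord from $\vec R_i$ through the focus on which $\psi_{n+1}$ is centered. Let $L\ge ca$ be the length of this chord. Since $\Phi=2a+|\vec R(s)-\vec R_i|-\bar\xi(s)$, the curvature terms cancel at $s_*$, and
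\[
\Phi''(s_*)=\cos^2\alpha\,\big(1/L-1/\bar\xi\,\big)<0 .
\]
By compactness, $|\Phi'|\ge c|s-s_*|/a$ uniformly in $i$. We now use smooth cutoffs to split the sum into three parts: a neighborhood of $s_i$ of width $a^\eta$, a neighborhood of $s_*$ of width $\ell=ca\Lambda^{-n}$, and the rest.

In the second and third parts, Poisson summation gives $d^{-1}\sum_m\int ds\,Ue^{i\Phi-2\pi ims/d}$. For $m\ne0$, Eq.~(\ref{bragg}) bounds the derivative of the phase below by $c|m|$, and each integration by parts gains a factor $Ca^{-\eta}/|m|$. For $m=0$ in the third part, each integration by parts gains $Ca^{-\eta}$ near $s_i$, and $Ca/\ell^2\le Ca^{-2\eta}$ elsewhere. All these terms are $O(|r_0|^na^{-J})$ for every $J$.

In the first part we replace the chord by the arc, linearize $\xi$, and freeze the amplitude of $q_n$. Relative to the envelope $a^{-1/2}|r_0|^nw_n$, these steps cost $O(a^{3\eta-2})$, $O(a^{2\eta-1})$, and $O(a^{\eta-1}\Lambda^n)$, each multiplied by $\sum|H_0|=O(a^{\eta/2})$. What remains is the lattice sum (\ref{Z}) with a smooth cutoff. Removing the cutoff costs $O(a^{-J})$, by the argument of the preceding paragraph applied to dyadic pieces of the tail. Together with the diagonal term, the first part thus gives $Zq_n(s_i)=\psi_n(s_i)$.

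The remaining term is $m=0$ in the second part. In the variable $(s-s_*)/\ell$, its amplitude has bounded derivatives relative to the envelope, and the large parameter is $\ell^2/a$. The stationary-phase theorem~\cite{Hormander} gives
\[
\frac{h(L)}{d}\sqrt{\frac{2\pi}{|\Phi''|}}\,e^{-i\pi/4}q_n(s_*)
=-z\,r f_n\sqrt{\bar\xi/\xi}\;h(L-\bar\xi)=-\psi_{n+1}(s_i).
\]
The error is $O(\Lambda^{2n}/a)$ times the envelope at $s_*$, and $w_n$ at $s_*$ is comparable to $w_{n+1}$ at $s_i$. Summing the squared errors over $i$ proves Eq.~(\ref{key}).

We apply this estimate from both ends of Eq.~(\ref{exact}). Let $\tilde\psi_n$ be the waves (\ref{psi}) that start from $\vec R$, and put $S_{l'l}=\tilde\psi_{l'}^TM^{-1}\psi_l$. The vectors $v(\mp\vec R)$ differ from $\psi_0$ and $\tilde\psi_0$ by $O(1/a)$ in norm, so $\G(\vec R,-\vec R)=H_0(2\ecc a)-S_{00}+O(1/a)$. Equations~(\ref{stable}) and (\ref{key}) give
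\[
S_{l'l}=\sum_j\frac{\tilde\psi_{l'}(s_j)\psi_l(s_j)}{Z(s_j)}+S_{l',l+1}
+O\big(a^{-1+3\eta}|r_0|^{l+l'}\Lambda^{2l}\big).
\]
Since $M^T=M$, the index $l'$ can be raised in the same way. We raise the two indices alternately, $n_*$ times in all, where $n_*$ is the largest even integer with $\Lambda^{n_*}\le a^{1-2\eta}$. Let $I_n$ be the sum over $j$ produced at step $n$, at which $l+l'=n-1$ and $|l-l'|\le1$. The last $S$ is $O(|r_0|^{n_*})$. Using $|r_0|=\Lambda^{-\nu}$, we find
\begin{equation}
\Big|S_{00}-\sum_{n=1}^{n_*}I_n\Big|
\le Ca^{-1+3\eta}\sum_{n=1}^{n_*}(|r_0|\Lambda)^n+C|r_0|^{n_*}
\le Ca^{-\min(1,\nu)+C'\eta},
\label{tele}
\end{equation}
where $C'$ depends only on $\nu$. Each $I_n$ may be replaced by an integral, since its phase has slope at most $2\ecc<2\pi/d$ and the Poisson terms with $m\ne0$ are again negligible.

For odd $n$ the two waves are centered on different foci, and $h(\xi)h(\bar\xi)=2z/(\pi\sqrt{\xi\bar\xi})$ does not oscillate. Equation~(\ref{map}) gives $(\theta_1-\pi)_{-j}=\theta_{j+1}-\pi$. With Eqs.~(\ref{geom}) and (\ref{r}), the integral for $-I_n$ becomes
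\[
\frac z\pi\int d\theta\sqrt{\frac{d\theta_1}{d\theta}}\;r(\theta)f_l(\theta)f_{l'}(\theta_1-\pi)
=\frac{z^n}\pi\int d\theta\sqrt{\frac{d\theta_{-l}}{d\theta}\frac{d\theta_{l'+1}}{d\theta}}\prod_{j=-l}^{l'}r(\theta_j).
\]
Taking $\theta_{-l}$ as the variable, this is $2z^nA_n$, where
\begin{equation}
A_n=\int_0^{2\pi}\frac{d\theta}{2\pi}\,
\frac{r(\theta)\,r(\theta_1)\cdots r(\theta_{n-1})}
{\sqrt{\Lambda^{-n}\cos^2(\theta/2)+\Lambda^n\sin^2(\theta/2)}} .
\label{An}
\end{equation}

For even $n$ the two waves share a focus, and the integral for $-I_n$ is $-(i/\pi)\int d\theta\,rf_lf_{l'}e^{2i\xi}$. Its phase is stationary at $\theta=0$, where $\partial_\theta^2\xi=-\ecc a\Lambda$, and at $\theta=\pi$, where $\partial_\theta^2\xi=\ecc a/\Lambda$. At these points $f_l=(zr_0)^l\Lambda^{\mp l/2}$. The amplitude varies on the angular scale $\Lambda^{-n/2}$, so stationary phase yields
\[
-I_n=(zr_0)^n\big[\Lambda^{-n/2}h_++\Lambda^{n/2}h_-\big]
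+O\big(a^{-3/2}|r_0|^n\Lambda^{3n/2}\big),\qquad
h_\pm=\frac{e^{\pm i(2\ecc ka-\pi/4)}}{\sqrt{\pi\ecc ka}} .
\]
These are the orbits along the major axis. Their errors are covered by Eq.~(\ref{tele}), because $\Lambda^n\le a$.

Since $|A_n|\le C|r_0|^n$, the sum over odd $n$ can be extended to infinity within the same error. So can the $h_+$ series, whose $n=0$ term is the direct path. With $y=z^2r_0^2$ we obtain
\begin{equation}
\G(\vec R,-\vec R)=\G_\infty+\frac{h_+}{1-y/\Lambda}+h_-\sum_{j=1}^{n_*/2}(\Lambda y)^j
+O\big(a^{-\min(1,\nu)+C'\eta}\big),\qquad
\G_\infty=2\sum_{n\ {\rm odd}}z^nA_n .
\label{full}
\end{equation}
As $|\Lambda y|=\Lambda^{1-2\nu}$, the $h_\pm$ terms are $O(a^{-\min(1/2,\nu)}\ln a)$. Substituting in Eq.~(\ref{drho}) and restoring $k$ gives our central result: for every $\eta>0$,
\begin{equation}
\delta\rho(\vec R)=4\rho_s\,{\rm Re}\bigg\{\tau_0\,e^{4ika}
\Big[\sum_{j=0}^\infty(-1)^jA_{2j+1}\,e^{4ijka}\Big]^2\bigg\}
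+O\big(\rho_s|\tau_0|\,(ka)^{-\min(1/2,\nu)+\eta}\big).
\label{central}
\end{equation}
The coefficients $A_n$ depend on $\tau$, $kd$, and $\ecc$, but not on the size of the corral.

The inner atom enters only through $\tau_0$, which was set to $t$ at the Fermi level in Ref.~\cite{AS}. The corral also changes the hybridization of that atom~\cite{modes}, and this effect can now be made explicit. Starting both sequences of waves at the same focus interchanges odd and even $n$. The scattered part of $\G(-\vec R,-\vec R)$ is therefore ${\mathcal D}=2\sum_{j\ge1}z^{2j}A_{2j}$, up to $O((ka)^{-\min(1/2,\nu)+\eta})$. The hybridization width is multiplied by $1+t\,{\rm Re}\,{\mathcal D}$. In a Fermi liquid at zero temperature the interaction self-energy is real at $\epsilon_F$~\cite{Hewson}, so a resonance centered there has $\tau_0=t/(1+t\,{\rm Re}\,{\mathcal D})$. For either form of $\tau_0$, the limiting mirage depends on $a$ only through $e^{4ik_Fa}$. The period $\lambda_F/4$ thus survives to all orders, although the oscillation acquires higher harmonics.

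The shape independence does not survive. By Eq.~(\ref{geom}), $A_1=-(2/kd)\int d\varphi/(2\pi Z)$. For $\tau=\tau_0=t\to0$ one has $A_1\simeq-2t/kd$ and $A_n=O(t^n)$, which recovers Eq.~(\ref{first}). Expanding $1/Z$ one order further gives
\begin{equation}
|\G_\infty|=\frac{4t}{kd}\bigg\{1+t\bigg[1-\frac{4E(\ecc)}{\pi kd\sqrt{1-\ecc^2}}\bigg]+O(t^2)\bigg\},
\end{equation}
where $E$, and $K$ below, are the complete elliptic integrals as functions of the modulus. The correction is independent of $a$ and decreases strictly with $\ecc$.

Beyond perturbation theory, $|r|<1$ and Eq.~(\ref{An}) imply
\begin{equation}
|\G_\infty|<\frac4\pi\sum_{n\ {\rm odd}}\Lambda^{-n/2}K\big(\sqrt{1-\Lambda^{-2n}}\big).
\label{ceiling}
\end{equation}
This bound involves only the eccentricity, and it tends to zero as $\ecc\to1$. No choice of $\tau$ or $d$ in our range can therefore preserve the mirage in a very elongated ellipse. The bound is sharp. When $kd\to0$ (after $ka\to\infty$), Eqs.~(\ref{Z}) and (\ref{r}) give $r\to-1$ uniformly, and equality is approached at $\cos4ka=-1$. In this dense limit Eq.~(\ref{first}) diverges.

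The same derivation gives the profile of the image. Displace the inner atom from its focus by a fixed vector $\vec u$, and the tip from the other focus by $\vec u\,'$. This multiplies the two initial amplitudes by smooth phases, which preserves Eq.~(\ref{bounds}). The integrand of $A_n$ in Eq.~(\ref{central}) then acquires the factor $\exp[-ik\hat n(\theta)\cdot\vec u-ik\hat n(\theta_n)\cdot\vec u\,']$, where $\hat n(\theta)$ is the unit vector at angle $\theta$ from $\vec R$.

We turn to a weak perpendicular field $B$. As in Ref.~\cite{AS}, we retain only its Aharonov-Bohm phase. The free propagator from $\vec r\,'$ to $\vec r$ is multiplied by $e^{i\beta\,\vec r\,'\times\vec r}$, where $\beta=\pi B/\phi_0$ and $\phi_0$ is the flux quantum. We hold $\chi=2\ecc{\mathcal A}B/\phi_0$ fixed, ${\mathcal A}$ being the area of the ellipse, so that $\beta=O(a^{-2})$.

The bound (\ref{stable}) has to be checked again. Let $(x_1,x_2)$ be right-handed coordinates with the first axis along $\hat n$, and let $\Theta=x_1-\beta x_1x_2$. The average $P_{ij}$ of $e^{i\Theta(\vec R_i)-i\Theta(\vec R_j)}$ over $\hat n$ is positive semidefinite. With $L=|\vec R_i-\vec R_j|$, and $\vartheta$ the angle of $\hat n$ from $\vec R_i-\vec R_j$,
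\[
P_{ij}\,e^{-i\beta\vec R_j\times\vec R_i}
=\int\frac{d\vartheta}{2\pi}\,e^{iL\cos\vartheta}\,
e^{i\beta L\sin\vartheta\;\hat n\cdot(\vec R_i+\vec R_j)} .
\]
The last factor has the form $1+b(\vartheta)\sin\vartheta$, where $b$ and its derivatives are $O(L/a)$. One integration by parts, followed by stationary phase, shows that the integral is $J_0(L)+O(a^{-1}L^{-1/2})$ for $i\ne j$. The row and column sums of this error are $O(a^{-1/2})$. The Hermitian part of $M$ is therefore $\mu+P+O(a^{-1/2})$, and $\|M^{-1}\|\le2/\mu$ for large $a$.

Now multiply each $\psi_n$ by the magnetic phase from its focus to the wall, and define $\tilde\psi_n$ with $-B$, as required by $M^T(B)=M(-B)$. The phases vary only on the scale $a$, and they add along a straight chord, so the preceding estimates are unchanged. Each passage between the foci contributes $e^{-i\chi\sin\varphi}$. Equation~(\ref{central}) thus holds in the field, with the replacement
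\begin{equation}
r(\theta_l)\to r(\theta_l)\,e^{-i\chi\sin\theta_{l+1/2}}
\label{field}
\end{equation}
in Eq.~(\ref{An}). The two Green functions in Eq.~(\ref{drho}) have the same limit, since $\theta\to-\theta$ shows that $A_n$ is even in $B$. As $t\to0$, $A_1\simeq-(2t/kd)J_0(\chi)$, which is the $J_0^2$ law of Ref.~\cite{AS}. Equation~(\ref{field}) extends that law to all orders.

It remains to examine the finite-size corrections, for which we return to $B=0$. The condition $\nu=1/2$ defines a critical eccentricity,
\begin{equation}
\ecc_c=\frac{1-|r_0|^2}{1+|r_0|^2}.
\end{equation}
For $\ecc<\ecc_c$ the geometric series in Eq.~(\ref{full}) converges, and
\begin{equation}
\G(\vec R,-\vec R)-\G_\infty=\frac{h_+}{1-y/\Lambda}+\frac{\Lambda y\,h_-}{1-\Lambda y}+o\big((ka)^{-1/2}\big).
\end{equation}
For $\ecc>\ecc_c$ the concentration of rays on the major axis outweighs the loss at the wall, and $\nu<1/2$. We show that in this case the slower decay in Eq.~(\ref{full}) actually occurs. For a given corral, and wave numbers near $k_0$,
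\begin{equation}
\max_{|k-k_0|\le\pi/a}\big|\G(\vec R,-\vec R)-\G_\infty\big|=(k_0a)^{-\nu+o(1)} .
\label{sharp}
\end{equation}

The upper bound has already been proved. For the lower bound, set $k_0=1$ and $k=1+\zeta/a$, and hold $\tau$ and $r$ at their values for $k_0$. By Eq.~(\ref{stable}), this changes $\G-\G_\infty$ by only $O(1/a)$ for real $|\zeta|\le\pi$. Now continue $\zeta$ into the rectangle
\[
|{\rm Re}\,\zeta|\le\pi,\qquad 0\le{\rm Im}\,\zeta\le\tfrac12(1-\nu)\ln\Lambda .
\]
For ${\rm Im}\,k>0$, the kernel ${\rm Re}\,H_0(k|\vec x|)=\pi^{-2}\int d^2p\,e^{i\vec p\cdot\vec x}\,{\rm Im}(p^2-k^2)^{-1}$ is positive semidefinite. Its value at $\vec x=0$ is $1-(2/\pi)\arg k\le1$, so Eq.~(\ref{stable}) still holds. Up to a relative error $O(1/a)$, each path segment of length $x$ merely acquires the slowly varying factor $e^{i\zeta x/a}$. Equation~(\ref{full}) therefore holds uniformly in the rectangle, with $z=-ie^{2i(a+\zeta)}$ and with $\nu$ replaced by $\nu+2\,{\rm Im}\,\zeta/\ln\Lambda\le1$.

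Multiplying that equation by $1-\Lambda y$ sums its geometric series. It follows that the analytic function
\[
g(\zeta)=a^{\nu-2i\zeta/\ln\Lambda}
\Big\{(1-\Lambda y)\Big[\G-\G_\infty-\frac{h_+}{1-y/\Lambda}\Big]-\Lambda y\,h_-\Big\}
\]
satisfies $|g|\le Ca^\eta$ in the rectangle, for every $\eta>0$. There is an interior point $\zeta_0$, with $|{\rm Re}\,\zeta_0|\le\pi/4$ and ${\rm Im}\,\zeta_0=\frac12(\frac12-\nu)\ln\Lambda$, at which $\Lambda y=1$. There $|g(\zeta_0)|=a^{1/2}|h_-|\ge c$.

Let $g_0$ be the maximum of $|g|$ on the real side of the rectangle. Let $\omega$ be the harmonic measure of that side seen from $\zeta_0$, which is bounded below independently of $a$. Since $\ln|g|$ is subharmonic, $c\le g_0^{\,\omega}(Ca^\eta)^{1-\omega}$, and so $g_0\ge a^{-o(1)}$. On the real side, $|g|\le Ca^\nu|\G-\G_\infty|+Ca^{\nu-1/2}$. The last term decays as a fixed power of $a$, which proves Eq.~(\ref{sharp}).

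For $t=1/2$ and $k_Fd\simeq2.1$, Eqs.~(\ref{Z}) and (\ref{r}) give $r_0\simeq-0.95/(1.95+0.72i)$. Its modulus, $0.46$, happens to be close to the first-order value $2t/k_Fd\simeq0.48$. The critical eccentricity is $\ecc_c\simeq0.65$, which lies between the two eccentricities, $0.5$ and $0.786$, of Ref.~\cite{MLE}. Those corrals have $k_Fa\simeq15$, and their atoms are restricted to sites of the Cu lattice. We have neither evaluated the constants in the error terms nor included this roughness, so we make no claim about the numerical accuracy of Eq.~(\ref{central}) for them.

In summary, we have obtained the mirage of a large elliptic corral to all orders in multiple scattering, with and without a weak magnetic field. Higher orders contribute at leading order in the size of the corral. They preserve the $\lambda_F/4$ period, introduce a dependence on the eccentricity, and impose the sharp bound (\ref{ceiling}). The Green function between the foci approaches its limit with the exponent $\min(1/2,\nu)$, which is set by the competition between loss at the wall and the instability of the major-axis orbit.

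\end{document}
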